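\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\pa}{\partial}
\newcommand{\op}{\langle\partial\rangle}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\pf}{\noindent{\it Proof.\ }}
\newcommand{\qed}{\hfill\rule{4pt}{7pt}\medskip}

\begin{document}

\begin{center}
{\Large Applicability of Creative Telescoping over\\[3pt]
Liouvillian Fields and $\Pi\Sigma$-Fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Criteria for the existence of telescopers were found by Abramov for
hypergeometric terms, by Chen, Hou and Mu for $q$-hypergeometric terms, and
by Du for P-recursive sequences. Chen and Kauers asked for a criterion, and
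for order bounds, in Liouvillian fields and $\Pi\Sigma$-fields, where
logarithms, exponentials and nested sums may occur in denominators. We give
a decidable criterion and a computable order bound for elementary fields,
for transcendental Liouvillian fields, and for $\Pi\Sigma$-fields whose tower
is preserved by the shift in the parameter. More generally, for any finite
system of linear differential and difference equations over such a field, we
give an algorithm that computes the ideal of all telescopers of a single sum
or integral with any number of parameters.
\end{abstract}

\section{Introduction}

Creative telescoping \cite{Zeil90,Zeil91} produces linear equations for sums
and integrals such as
\[
\sum_k f(n,k) \qquad\mbox{and}\qquad \int f(x,y)\,dy .
\]
Write $\delta$ for the difference operator in $k$, or for the derivative in
$y$. The method looks for a nonzero linear operator $L$, involving the
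parameters only, and a function $g$ of the same kind as $f$, such that
\begin{equation}\label{ct}
Lf=\delta g .
\end{equation}
Here $L$ is a {\it telescoper} and $g$ is a {\it certificate}. The usual
algorithms try larger and larger orders for $L$, so they run forever when
there is no telescoper.

Holonomic functions always have telescopers \cite{Zeil90}. Existence was
characterized for bivariate hypergeometric terms by Abramov \cite{Abr}, for
$q$-hypergeometric terms by Chen, Hou and Mu \cite{CHM}, for mixed terms by
Chen, Chyzak, Feng, Fu and Li \cite{CCFFL}, and for bivariate P-recursive
sequences by Du \cite{Du}. For systems of infinite rank, Chyzak, Kauers and
Salvy \cite{CKS} gave a sufficient condition. All these results concern
equations with rational or $q$-rational coefficients.

Creative telescoping is also carried out in Karr's $\Pi\Sigma$-fields
\cite{Karr,Sch,GOS} and in Liouvillian fields \cite{Risch,Raab}. Chen and
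Kauers \cite[Problem 6]{CK} asked for an existence criterion and for order
bounds in these two settings. Conditions for certain primitive extensions
appear in \cite{CDL,DGLL}, and the problem for transcendental Liouvillian
fields is posed again in \cite[Section 10]{CDGHLL}. We solve it for elementary
fields, for transcendental Liouvillian fields, and for $\Pi\Sigma$-fields whose
tower is preserved by the shifts in the parameters. The function $f$ may lie
in the field, or it may be defined by any finite linear system over the field.
The system need not be holonomic or of finite rank, and there may be several
parameters.

The idea comes from \cite[Section 4]{CHM}, which builds on \cite{Abr}. There
the irreducible factors of the denominators in \eqref{ct} are followed along
their orbits under the shifts. A factor at the end of an orbit cannot cancel,
and this restricts $g$ {\it whatever the order of $L$ may be}. We turn this
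into an induction step that removes one generator $t$ from a coefficient
field $E(t)$. From a finitely presented module $M$ of operators over $E(t)$ we
compute a finitely presented module $M'\subset M$ over $E$ that contains $f$
and every certificate. Usually $M'$ has infinite dimension over $E$, even if
$M$ has dimension one over $E(t)$, so the induction has to allow arbitrary
systems.

The first task is to find all relations with coefficients in $E[t]$ among
given elements of $M$. For an irreducible $p\in E[t]$, the orbit argument
disposes of the shifts that move $p$. The shifts that fix $p$, which correspond
to the proper factors of \cite{CHM}, are kept in the ring of operators. The
second task is to bound the denominator and the degree in $t$ of all
certificates at once. When every generator has been removed, the existence of
a telescoper becomes a rank condition on one matrix (Theorem~\ref{criterion}).
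The last section states the algorithm and works out two examples.

\section{Towers and Modules}

All fields below are finitely generated over $\QQ$ and are given explicitly.
In such a field one can factor polynomials and find the additive and
multiplicative integer relations among finitely many elements. For
multiplicative relations, comparing divisors reduces the question to a number
field, where it is solved in \cite{Ge}.

Let $\pa_0,\ldots,\pa_r$ be commuting operators on a field $F$, each of which
is a derivation or an automorphism. The automorphisms are called {\it shifts},
and $\Gamma$ is the free abelian group on them. A subring $B$ is {\it stable}
if it is preserved by the derivations and by $\Gamma$. Then $B\op$ denotes the
ring of formal operators $\sum b_\alpha\pa^\alpha$ with $b_\alpha\in B$, where
shifts may have negative exponents. Put $\delta=\pa_0-1$ if $\pa_0$ is a shift
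and $\delta=\pa_0$ otherwise, and let
\[
C=\{c\in F:\delta c=0\},\qquad R=C\langle\pa_1,\ldots,\pa_r\rangle .
\]
Note that $\delta$ commutes with $R$.

\begin{defi}
Let $E\subset E(t)$ be stable fields, with $t$ transcendental over $E$. We
call $t$ {\rm additive} if $\pa_it-t\in E$ for each shift and $\pa_it\in E$ for
each derivation. We call $t$ {\rm multiplicative} if $\pa_it/t\in E$ for all
$i$. A {\rm tower} is a finite chain of stable fields, each obtained from the
preceding one by adjoining an additive, multiplicative or algebraic element.
\end{defi}

\begin{defi}\label{adm}
The field $F$ is {\rm admissible} if it is a tower over $C$ and the following
hold.
\begin{itemize}
\item[{\rm(i)}] If $\pa_0$ is a shift, there is no algebraic step.
\item[{\rm(ii)}] If $\pa_0$ is a derivation, the first step is $C(y)$ with
$\delta y=1$. Moreover, either every field of the tower is elementary over
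$C(y)$ with respect to $\delta$, or the algebraic steps come last.
\item[{\rm(iii)}] If there is at least one shift, $C$ is a tower over $\QQ$.
\end{itemize}
\end{defi}

In case (i), $(F,\pa_0)$ is a $\Pi\Sigma$-field in the now customary sense,
also written $\Pi\Sigma^*$. Condition (iii) holds for $\QQ(n)$, for
$\QQ(q,q^n)$, and for fields of nested sums and products in the parameters.
Conditions (i) and (ii) serve only to provide the following result, which is
due to Singer \cite{Singer} for derivations and to Abramov, Bronstein,
Petkov\v{s}ek and Schneider \cite{ABPS} for shifts.

\begin{theo}\label{ode}
Let $E$ be a field in the tower of an admissible field over $C$. For any
nonzero $b\in E\langle\pa_0\rangle$, one can compute a $C$-basis of
$\{c\in E:b(c)=0\}$.
\end{theo}

Modules are left modules, and a module is {\it given} by a finite
presentation. We write $M^\delta$ for the kernel of $\delta$ on $M$. For an
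$F\op$-module $M$ and $f_1,\ldots,f_m\in M$, consider the $R$-module
\[
\Sol(M;f_1,\ldots,f_m)=\Big\{(L_1,\ldots,L_m,g)\in R^m\times M:\
\sum L_if_i=\delta g\Big\}.
\]
For $m=0$ this is $M^\delta$. The first components of $\Sol(M;f)$ form a left
ideal of $R$, whose nonzero elements are the telescopers of $f$. Taking $M=F$
gives creative telescoping inside the field. Taking $M=F\op/I$ and $f=1$ gives
creative telescoping for a left ideal $I$.

We use Gr\"obner bases over rings $B\langle X\rangle$. Here $B$ is a field, a
univariate polynomial ring over a field, a localization of the latter at a
prime, or a ring $E\langle\pa_0\rangle$. The $X_i$ are commuting derivations or
automorphisms of $B$. The inverse of a shift is treated as a further variable,
subject to the obvious relation. These rings are left Noetherian, and one can
test membership, compute kernels and intersections, and eliminate variables
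\cite{BGV,FGL}. In $E[t]\op$, with $t$ additive or multiplicative, $t$ may also
be treated as one of the variables.

\begin{lem}\label{filt}
Let $M=B\langle X\rangle^m/J$, and fix a monomial order on the free module.
For a monomial $\mu$, let $M_\mu$ and $M_{<\mu}$ be the $B$-spans in $M$ of the
monomials $\le\mu$ and $<\mu$, and let $\gamma_\mu$ be the product of the
shifts in $\mu$. One can compute a finite set $\mathcal B\subset B$ such that,
for every $\mu$,
\[
M_\mu/M_{<\mu}\cong B/B\gamma_\mu(b)\qquad\mbox{for some } b\in\mathcal B .
\]
The quotient is zero if $\mu$ contains a shift together with its inverse.
\end{lem}

\pf The quotient is $B/I_\mu$, where $I_\mu$ is the left ideal of leading
coefficients at $\mu$ of elements of $J$. If $b_i\mu_i$ are the leading terms
of a Gr\"obner basis, then
\[
\gamma_\mu^{-1}(I_\mu)=\sum_{\mu_i\mid\mu}B\,\gamma_{\mu_i}^{-1}(b_i).
\]
The right side takes finitely many values. Each is principal, with a generator
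found by the Euclidean algorithm. The last assertion follows from the relation
between a shift and its inverse. \qed

Since the monomials are well ordered, an additive map that preserves every
$M_\mu$ and is injective on every $M_\mu/M_{<\mu}$ is injective on $M$. Taking
the integer roots of the nonzero members of $\mathcal B$, we get the following
consequence.

\begin{coro}\label{roots}
Suppose that $B=\kappa[s]$, where $\kappa$ is a stable field and $s$ is central
in $B\langle X\rangle$. One can compute a finite set of integers such that
$s-j$ is injective on $M$ for every integer $j$ outside this set.
\end{coro}

We shall also have to decide whether two elements lie in the same orbit.

\begin{lem}\label{orbit}
If $a$ and $a'$ belong to a tower over $\QQ$, one can compute the set
$\{\gamma\in\Gamma:\gamma a=a'\}$, which is empty or a coset.
\end{lem}

\pf We use induction on the tower. Cosets can be intersected, so the induction
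hypothesis applies to several equations at once. Let $a,a'\in E(t)$.

If $t$ is algebraic, $\gamma$ must carry the minimal polynomial of $a$ over $E$
to that of $a'$. If this is possible, it confines $\gamma$ to a coset
$\gamma_0\Lambda$, where $\Lambda$ permutes the finitely many conjugates of $a$
in $E(t)$. The rest is a finite computation.

Let $t$ be additive. Write a rational function in lowest terms with monic
denominator. Write a polynomial of degree $d\ge1$ as $\sum c_i(t+\alpha)^i$
with $c_{d-1}=0$. These forms are unique and are respected by $\Gamma$, so we
may assume that $a=t+\alpha$ and $a'=t+\alpha'$. For each shift $\pa_i$ we must
have
\[
\gamma(\pa_ia-a)=\pa_ia'-a'.
\]
These are equations in $E$. If they are solvable, they confine $\gamma$ to a
coset $\gamma_0\Lambda$, where $\Lambda$ fixes every $\pa_ia-a$. For
$\lambda\in\Lambda$ the element $\chi(\lambda)=\lambda a-a$ is then fixed by
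$\Gamma$, so $\chi$ is a homomorphism. The equation $\gamma_0\lambda a=a'$ reads
$\chi(\lambda)=a'-\gamma_0a$, and it is solved by finding additive relations.

If $t$ is multiplicative, write a rational function as a Laurent polynomial
divided by a coprime polynomial with constant term $1$. Comparing terms reduces
the problem to $a=\alpha t^i$ and $a'=\alpha't^i$. Now argue as before, with
quotients in place of differences. \qed

\section{Contraction of Relations}

In this section $t$ is additive or multiplicative over $E$. If there are
shifts, we assume that $E$ is a tower over $\QQ$. The operator $\pa_0$ plays no
special role, and nothing is assumed about constants. Our aim is to pass from
relations over $E(t)\op$ to relations over $E[t]\op$. For Weyl algebras this is
the Weyl closure of Tsai \cite{Tsai}, and for a single operator it is the
contraction studied by Zhang \cite{Zhang}.

We normalize an irreducible $p\in E[t]$ to be monic if $t$ is additive. If $t$
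is multiplicative, we take $p(0)=1$ or $p=t$. Apart from the last case, in which
the ideal $(t)$ is preserved by all the operators, $\Gamma$ permutes the
normalized polynomials.

We start with the local problem at a polynomial that no shift moves. The use of
the integer eigenvalues of $\theta$ in the proof is adapted from \cite{OT,Tsai}.

\begin{lem}\label{local}
Suppose that $\Gamma$ preserves the ideal $(p)$. Let $O$ be the localization of
$E[t]$ at $(p)$, and let $A=O\op$. Given elements $n_1,\ldots,n_m$ of a given
$E(t)\op$-module $M$, one can compute their module of relations over $A$.
\end{lem}

\pf {\it Case 1. Every derivation maps $pO$ into itself.} Then $pA=Ap$. Let $J$
be the module of relations over $E(t)\op$. Clear the denominators of its
generators, and let $J_0\subset A^m$ be generated by the results. The submodules
\[
J_{i+1}=p^{-1}(J_i\cap pA^m)
\]
are computable. They form an ascending chain, whose union is $J\cap A^m$ because
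$E(t)=O[1/p]$. The chain is stationary from the first $i$ with $J_{i+1}=J_i$.

{\it Case 2. For some derivation $\pa_c$, the element $\pa_cp$ is a unit of $O$.}
By our normalization, $\Gamma$ fixes $p$. Put
\[
D=(\pa_cp)^{-1}\pa_c,\qquad D_i=\pa_i-(\pa_ip)D,\qquad\theta=pD,
\]
where $\pa_i$ runs over the other derivations. The commutator of any two of
$D$ and the $D_i$ is an $O$-multiple of $\pa_c$ that kills $p$, so it is zero.
These operators also commute with $\Gamma$. Let $V\subset A$ be the operator ring
generated by $O$, $\Gamma$, $\theta$ and the $D_i$. Then $A=\sum_jD^jV$ and
$E(t)V=E(t)\op$. Case 1 applies to $V$ and yields a presentation of
$N=\sum Vn_l$.

The element $\theta$ is central in $V/pV$. By Corollary~\ref{roots}, with
$B=(O/pO)[\theta]$, we can find $j_0\ge0$ such that $\theta-j$ is injective on
$N/pN$ for all integers $j\ge j_0$. Put $N'=p^{-j_0}N=\sum Vp^{-j_0}n_l$. Since
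$\theta p^{-j_0}=p^{-j_0}(\theta-j_0)$, the map $\theta-j$ is injective on
$N'/pN'$ for all $j\ge0$.

We claim that $A\otimes_VN'\to M$ is injective. Otherwise, write a nonzero
element of the kernel as $\sum_{i\le j}D^i\otimes w_i$ with $j$ as small as
possible. Clearly $j\ge1$. Multiplying its image by $p^j$ gives
\[
\theta(\theta-1)\cdots(\theta-j+1)\,w_j\in pN'.
\]
Hence $w_j=pw$ with $w\in N'$. But then $D^j\otimes w_j=D^{j-1}\otimes(\theta+1)w$,
contrary to the choice of $j$.

Thus a presentation of $N'$ over $V$, which Case 1 provides, is also a
presentation of $AN'$ over $A$. The $n_l$ lie in $AN'$, so their relations can be
computed from it. \qed

\begin{theo}\label{contr}
Given elements $n_1,\ldots,n_m$ of a given $E(t)\op$-module, one can compute
their relations over $E[t]\op$ and their relations over $E\op$.
\end{theo}

\pf The second assertion follows from the first by eliminating $t$. For the
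first, let $J$ be the module of relations over $E(t)\op$. Let
$J_0\subset E[t]\op^m$ be obtained by clearing the denominators of its
generators, and put $N=E[t]\op^m/J_0$. The $E[t]$-torsion of $N$ is
$(J\cap E[t]\op^m)/J_0$. So it is enough to decide whether $N$ has a nonzero
torsion element, and to find one if it does. Indeed, we then add this element to
$J_0$ and start again, and the process stops because the ring is Noetherian.

Apply Lemma~\ref{filt} with $B=E[t]$. If an irreducible $p$ kills some
$w\ne0$, then $p$ divides $\gamma(b)$ for some $\gamma\in\Gamma$ and some nonzero
$b\in\mathcal B$. Replacing $p$ and $w$ by $\gamma^{-1}p$ and $\gamma^{-1}w$, we
see that only the finitely many irreducible factors of such $b$ need to be
tested. Fix one of them, $p$.

By Lemma~\ref{orbit}, compute the stabilizer $\Lambda$ of $(p)$. Choose a subgroup
$\Lambda'$ such that $\Lambda\times\Lambda'$ has finite index in $\Gamma$. The ring
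$E[t]\op$ is free of finite rank over the subring in which only shifts from
$\Lambda\times\Lambda'$ occur, so we can present $N$ over that subring. Take bases
of $\Lambda$ and $\Lambda'$ as the shifts. Apply Lemma~\ref{filt} again, with an
order that first compares the total degrees in the variables belonging to
$\Lambda'$. Call the resulting finite set $\mathcal B'$.

Suppose that $pw=0$ with $w\ne0$, and let $\mu$ be least with $w\in N_\mu$. Then
$p$ is not injective on $N_\mu/N_{<\mu}$. So $\mu$ contains no shift together
with its inverse, and $\gamma_\mu^{-1}p$ divides a nonzero member of
$\mathcal B'$. By Lemma~\ref{orbit}, this confines $\gamma_\mu$ to finitely many
computable cosets of $\Lambda$. We thus obtain a bound $d$, independent of $w$,
for the $\Lambda'$-degree of $\mu$.

Consequently $w$ lies in the span $N'$ of the monomials of $\Lambda'$-degree at
most $d$. This span is a module over the ring $A'$ generated by $E[t]$, $\Lambda$
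and the derivations. It has a finite presentation, whose relations are the
multiples of the Gr\"obner basis elements by $\Lambda'$-monomials, up to
$\Lambda'$-degree $d$.

Now apply Lemma~\ref{local}, with $\Lambda$ as the group of shifts, to the
generators of $N'$ viewed in $E(t)\otimes N'$. Multiply the resulting relations
by polynomials prime to $p$, so that their entries lie in $A'$. Their classes in
$N'$ are torsion elements. If one of them is nonzero, we are done. If all of them
are zero, then $O\otimes N'$ is torsion-free. An element killed by $p$ survives
localization at $(p)$, so in this case no $w$ exists. \qed

If instead $t$ is algebraic of degree $d$ over $E$, then $E(t)\op$ is a free left
$E\op$-module with basis $1,t,\ldots,t^{d-1}$. A given $E(t)\op$-module can
therefore be presented over $E\op$ directly.

\section{Bounds for Certificates}

Let $E\subset E(t)$ be a transcendental step in the tower of an admissible field
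over $C$. Let $M$ be a given $E(t)\op$-module, and let $f_1,\ldots,f_m\in M$. In
this section a certificate is any $g\in M$ with $\delta g\in\sum Rf_i$. Choose
generators $n_l$ of $M$ that include the $f_i$, and put
\[
U=\sum_lE[t]\op\,n_l .
\]
Theorem~\ref{contr} gives a presentation of $U$.

The first lemma is a module form of the argument of \cite{CHM} that the extreme
factor in the denominator of a certificate cannot cancel.

\begin{lem}\label{denom}
Let $g\in M$ and $\delta g\in U$. If $t$ is additive, then $g\in U$. If $t$ is
multiplicative, then $t^jg\in U$ for some $j\ge0$.
\end{lem}

\pf Since $M=E(t)U$, the ideal $\{p\in E[t]:pg\in U\}$ has a generator $p\ne0$.
According as $\pa_0$ is a shift or a derivation, we have
\[
(\pa_0p)\,g=\pa_0(pg)-(\pa_0p)\,\delta g
\qquad\mbox{or}\qquad
(\pa_0p)\,g=\pa_0(pg)-p\,\delta g .
\]
Hence $p$ divides $\pa_0p$. If $t$ is additive, take $p$ monic. Comparing degrees
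and leading coefficients gives $\delta p=0$, so $p\in C$. If $t$ is
multiplicative, take $p=t^jp_1$ with $p_1(0)=1$. Then $\pa_0p_1\in Ep_1$, and
comparing constant terms gives $\delta p_1=0$. So $p_1=1$. \qed

\begin{lem}\label{twist}
Let $t$ be multiplicative, and let $Q$ be a given $E\op$-module. One can compute
a finite set of integers outside which $(Et^j\otimes_EQ)^\delta=0$.
\end{lem}

\pf Apply Lemma~\ref{filt} with $B=E\langle\pa_0\rangle$. If $\delta$ is not
injective on $Et^j\otimes Q$, then it is not injective on some $t^jB/t^jBb$, where
$b=\gamma(b')$ and $b'\in\mathcal B$. Thus there are $w,c\in t^jB$ with
$w\notin t^jBb$ and $\delta w=cb$ in the domain $E(t)\langle\pa_0\rangle$. Write
$c=\delta c'+c_0$ with $c'\in t^jB$ and $c_0\in Et^j$. Then
\[
c_0b=\delta(w-c'b)\ne0 .
\]
For $b=\sum b_i\pa_0^i$, this implies that $c_0$ satisfies the adjoint equation
\[
\sum\pa_0^{-i}(b_ic_0)=0\quad\mbox{(shift)},\qquad
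\sum(-\pa_0)^i(b_ic_0)=0\quad\mbox{(derivation)}.
\]
So $\gamma^{-1}c_0$ is a nonzero solution in $Et^j$ of the adjoint equation of
$b'$. By Theorem~\ref{ode}, compute a basis of the solutions in $E(t)$ for each
nonzero $b'\in\mathcal B$. Then $j$ lies between the least order at $t=0$ and the
greatest degree of these finitely many rational functions. \qed

Suppose that $t$ is multiplicative. If a certificate lies in $t^{-j}U$ but not in
$t^{1-j}U$, where $j\ge1$, its class is a nonzero element of
$(Et^{-j}\otimes U/tU)^\delta$. Lemma~\ref{twist} gives a bound $d$ for $j$, and
we add the elements $t^{-d}n_l$ to the generators. Hence, for both kinds of $t$,
{\it we may assume that every certificate lies in $U$}.

It remains to bound the degree. Filter $U$ by the $E\op$-modules
\[
U_j=\sum_{0\le i\le j}\ \sum_l\,t^iE\op\,n_l .
\]
Take a Gr\"obner basis of the relations of $U$ for an order that first compares
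degrees in $t$, and let $j_1\ge1$ bound the degrees of its elements. Their leading
forms in $t$ generate the relations of the associated graded module. It follows
that
\begin{equation}\label{bij}
t:\ U_j/U_{j-1}\longrightarrow U_{j+1}/U_j\quad\mbox{is bijective for } j\ge j_1 .
\end{equation}
From now on $Q=U_{j_1}/U_{j_1-1}$. For $j\ge j_1$ the $E\op$-module $U_j/U_{j-1}$
is isomorphic to $Et^{j-j_1}\otimes Q$ if $t$ is multiplicative, and to $Q$ if $t$
is additive. In the first case Lemma~\ref{twist} bounds the degree. In the second
case the leading term says nothing about the degree. As in the treatment of
ordinary equations in \cite{Singer}, we then examine several leading terms, with
the degree as an indeterminate.

So let $t$ be additive. Put $b_i=\pa_it-t$ for a shift and $b_i=\pa_it$ for a
derivation. For $j\ge j_1+\ell$ let
\[
G_\ell^j=U_j/U_{j-\ell}.
\]
By \eqref{bij}, multiplication by $t$ identifies these spaces, for fixed $\ell$,
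with a single $E$-vector space $G_\ell$. The inclusions $U_j\subset U_{j+1}$ induce
an $E$-linear map $u$ on $G_\ell$, which plays the part of $1/t$. We have
$u^\ell=0$, $G_\ell/u^iG_\ell=G_i$, and $u^iG_\ell/u^{i+1}G_\ell=Q$ for $i<\ell$.

Let $\pa_i^{[j]}$ be the action of $\pa_i$ on $G_\ell$ that comes from $G_\ell^j$.
It preserves each $u^cG_\ell$. Expanding $\pa_i(tw)$ shows that, for integers
$s\ge j$,
\begin{equation}\label{action}
\pa_i^{[s]}=(1+b_iu)^{s-j}\,\pa_i^{[j]}\quad\mbox{(shift)},\qquad
\pa_i^{[s]}=\pa_i^{[j]}+(s-j)b_iu\quad\mbox{(derivation)}.
\end{equation}
As $u$ is nilpotent, these expressions are polynomials in $s$. With $s$ a central
indeterminate, they make $G_\ell[s]$ a module over $E\op[s]$, since the required
identities hold for all large integer values of $s$. Setting $s=j$ gives
$G_\ell^j$. On $G_1[s]=Q[s]$ the operators act coefficientwise. Moreover,
\begin{equation}\label{sub}
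u^iG_\ell[s]\ \cong\ G_{\ell-i}[s]\quad\mbox{with $s$ replaced by $s-i$},
\end{equation}
because $u^iG_\ell^j=G_{\ell-i}^{j-i}$.

Put $Z_\ell=G_\ell[s]^\delta$. Let $W_\ell\subset Q^\delta$ be the $R$-module
generated by the coefficients of the polynomials in the image of $Z_\ell$ in
$G_1[s]=Q[s]$. Clearly $W_1\supset W_2\supset\cdots$. We shall prove that this
chain reaches zero.

\begin{lem}\label{noeth}
Let $E'$ be $E$ or $E(t)$. If $N$ is a finitely generated $E'\op$-module, then
$N^\delta$ is a finitely generated $R$-module.
\end{lem}

\pf The map $E'\otimes_CN^\delta\to N$ is injective. Indeed, take a shortest
$E'$-linear relation among $C$-independent elements of $N^\delta$, with one
coefficient equal to $1$. Applying $\delta$ shows that all its coefficients lie in
$C$, which is impossible. So for each $R$-submodule $W$ of $N^\delta$, the space
$E'W$ is a submodule of $N$ with $E'W\cap N^\delta=W$. Hence $N^\delta$ inherits
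the ascending chain condition from $N$. \qed

We recall the dimension of a nonzero finitely generated $R$-module $W$
\cite{KLMP}. Apply the $\pa^\alpha\in R$ with $\sum|\alpha_i|\le\nu$ to a finite
generating set. For large $\nu$, the $C$-dimension of the span is a polynomial in
$\nu$, whose degree is $\dim W$. It is the larger of the dimensions of any
submodule and the corresponding quotient. When $\dim W\le d$, let $e_d(W)$ be $d!$
times the coefficient of $\nu^d$. This nonnegative integer does not depend on the
generators, is additive in exact sequences, and is positive exactly when
$\dim W=d$.

\begin{lem}\label{vanish}
We have $W_\ell=0$ for some $\ell$.
\end{lem}

\pf Assume the contrary. The $W_\ell$ are finitely generated by
Lemma~\ref{noeth}, so there are $d\ge0$ and $\ell_0$ with $\dim W_\ell=d$ for all
$\ell\ge\ell_0$. By the same lemma, $(E(t)\otimes_EQ)^\delta$ is finitely
generated. Let $T$ be its largest submodule of dimension at most $d$. We obtain a
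contradiction by showing that $e_d(T)\ge\ell$ for every $\ell$.

We first take the limit of $G_\ell[s]$ at $s=\infty$. Put $h=1/s$ and $v=su$, and
let
\[
H_i=\sum_{c\ge i}v^cG_\ell[h]\ \subset\ G_\ell[s,h],\qquad H=H_0 .
\]
For $c\ge0$ we have $\binom{s-j}{c}u^c\in(1/c!+h\QQ[h])\,v^c$. So
\eqref{action} shows that each $H_i$ is a module over $E\op[h]$. Identify $Q$ with
an $E$-linear complement of $uG_\ell$ in $G_\ell$. Then $H=\bigoplus_{i<\ell}v^iQ[h]$,
and $H_i/H_{i+1}\cong Q[h]$ as modules.

For $q\in Q$, the element $\pa_i^{[j]}(v^cq)$ is congruent to $v^c\pa_iq$ modulo
$hH$, where $\pa_iq$ is taken in $Q$. Hence, by \eqref{action}, a shift acts on
$H/hH=\bigoplus_{c<\ell}v^cQ$ as $\exp(b_iv)\,\pa_i$, and a derivation acts as
$\pa_i+b_iv$. By Taylor's formula, the map
\begin{equation}\label{embed}
H/hH\longrightarrow E(t)\otimes_EQ,\qquad
v^cq\longmapsto\frac{d^c\,t^{\ell-1}}{dt^c}\otimes q,
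\end{equation}
is an injective homomorphism of $E\op$-modules.

Let $Y$ be the set of $w\in H^\delta$ with $\dim Rw\le d$, including zero. It is an
$R[h]$-module. The quotients
\[
Y_i=(Y\cap H_i)/(Y\cap H_{i+1})\ \subset\ Q^\delta[h]
\]
are finitely generated over $R[h]$ and have no $h$-torsion. Since multiplication
by $h$ is injective and commutes with $R$ and $\delta$, we have $Y\cap hH=hY$. So
\eqref{embed} embeds $Y/hY$ in $T$, and
\begin{equation}\label{count}
e_d(T)\ \ge\ e_d(Y/hY)=\sum_{i<\ell}e_d(Y_i/hY_i).
\end{equation}

It remains to show that each term on the right is positive. Let $Z'$ be the image
of $Z_{\ell+\ell_0}$ in $G_\ell[s]$. For $i<\ell$, consider the image of
$Z'\cap u^iG_\ell[s]$ in $u^iG_\ell[s]/u^{i+1}G_\ell[s]=Q[s]$. By \eqref{sub}, the
coefficients of its elements generate $W_{\ell+\ell_0-i}$, which has dimension $d$.
It follows that every finitely generated $R$-submodule of $Z'$ has dimension at
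most $d$. Thus each element of $Z'$ lies in $Y$ after multiplication by a power of
$h$.

Therefore some element of $Y_i$ has a coefficient $q$, say that of $h^c$, with
$\dim Rq=d$. Taking the coefficient of $h^c$ is an $R$-linear map on
$Y_i/h^{c+1}Y_i$, so this module has dimension at least $d$. It is filtered by
copies of $Y_i/hY_i$. Hence $e_d(Y_i/hY_i)\ge1$, and \eqref{count} gives
$e_d(T)\ge\ell$. \qed

The next lemma lets us find such an $\ell$ and return to integer degrees. We say
that {\it $\Sol$ is computable over $E$} if finitely many generators of
$\Sol(N;q_1,\ldots,q_a)$ can be computed for every given $E\op$-module $N$ and all
$q_1,\ldots,q_a\in N$.

\begin{lem}\label{special}
Suppose that $\Sol$ is computable over $E$. For each $\ell$ one can compute
generators of $Z_\ell$ over $R[s]$, and a finite set of integers such that
\[
Z_\ell\longrightarrow(G_\ell^j)^\delta,\qquad s\longmapsto j,
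\]
is onto for every $j\ge j_1+\ell$ outside this set.
\end{lem}

\pf We use induction on $\ell$, starting from $G_0=0$. Lift generators of $Z_\ell$
to $w_1,\ldots,w_a\in G_{\ell+1}[s]$. Then $\delta w_i\in u^\ell G_{\ell+1}[s]=Q[s]$.
Let $W\subset Q/\delta Q$ be the $R$-module generated by the classes of the
coefficients of the $\delta w_i$. The hypothesis provides generators of $Q^\delta$,
a presentation of $W$, and a preimage under $\delta$ for each relation. Consider
\[
\varphi:R[s]^a\longrightarrow W[s],\qquad
L\longmapsto\mbox{the class of }\sum L_i\,\delta w_i .
\]
For $L\in\ker\varphi$ we can find $q_L\in Q[s]$ such that $z_L=\sum L_iw_i-q_L$
lies in $Z_{\ell+1}$. The $z_L$, for $L$ in a generating set of $\ker\varphi$,
generate $Z_{\ell+1}$ together with $Q^\delta$.

By Corollary~\ref{roots}, enlarge the finite set so that $s-j$ is injective on the
cokernel of $\varphi$ for $j$ outside it. Take such a $j$, and let
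$w\in(G_{\ell+1}^j)^\delta$. By induction, $w$ is the value at $s=j$ of
$\sum L_iw_i+q$ for some $L\in R[s]^a$ and $q\in Q$. As $\delta w=0$, the
polynomial $\varphi(L)$ vanishes at $s=j$. By the choice of $j$, we have
$\varphi(L)=(s-j)\varphi(L')$ for some $L'$. Then $L''=L-(s-j)L'$ lies in
$\ker\varphi$, and $w$ differs from the value of $z_{L''}$ by an element of
$Q^\delta$. \qed

\begin{theo}\label{step}
Let $t$ be additive or multiplicative, and suppose that $\Sol$ is computable over
$E$. One can compute a finitely presented $E\op$-submodule of $M$ that contains
$f_1,\ldots,f_m$ and every certificate.
\end{theo}

\pf Let $g$ be a certificate in $U_j$ but not in $U_{j-1}$, where $j\ge j_1$. Note
that $\delta g\in U_0$. If $t$ is multiplicative, the class of $g$ is a nonzero
element of $(Et^{j-j_1}\otimes Q)^\delta$, and Lemma~\ref{twist} bounds $j$.

If $t$ is additive, compute $Z_1,Z_2,\ldots$ until $W_\ell=0$, which happens by
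Lemma~\ref{vanish}. Suppose that $j\ge j_1+\ell$ and that $j$ is outside the finite
set of Lemma~\ref{special}. The class of $g$ lies in $(G_\ell^j)^\delta$, so it
comes from $Z_\ell$. Its image in $Q$ is therefore zero, which contradicts
$g\notin U_{j-1}$.

In both cases we obtain $d$ such that $U_d$ contains every certificate. A
presentation of $U_d$ is given by Theorem~\ref{contr}. \qed

\section{The Existence of Telescopers}

We can now descend the whole tower.

\begin{theo}\label{sol}
Let $F$ be admissible, let $M$ be a given $F\op$-module, and let
$f_1,\ldots,f_m\in M$. One can compute
\begin{itemize}
\item[{\rm(1)}] a finitely presented $C\op$-submodule $M_*$ of $M$ that contains
the $f_i$ and every $g$ with $\delta g\in\sum Rf_i$;
\item[{\rm(2)}] finitely many generators of $\Sol(M;f_1,\ldots,f_m)$.
\end{itemize}
\end{theo}

\pf We use induction on the length of the tower over $C$. Suppose that $F=C$.
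Then we take $M_*=M$. The operator $\delta$ is central in $C\op=R\oplus\delta\,C\op$.
Compute generators of the kernel of the $C\op$-linear map
\[
C\op^m\times M\longrightarrow M,\qquad(L,g)\longmapsto\sum L_if_i-\delta g .
\]
Write $L=L'+\delta L''$ with $L'\in R^m$. The rule
$(L,g)\mapsto(L',\,g-\sum L''_if_i)$ maps this kernel onto $\Sol(M;f_1,\ldots,f_m)$.
It is $R$-linear and kills $\delta$ times any element of the kernel. So it takes
generators over $C\op$ to generators over $R$.

Now let $F=E(t)$. If $t$ is algebraic, present $M$ over $E\op$. Otherwise replace
$M$ by the submodule of Theorem~\ref{step}, whose hypothesis holds by induction.
Neither operation changes $\Sol$, and the induction hypothesis applies to the
result. \qed

For a single element $f$, present $M_*$ with $f$ as the first generator. Setting
$\delta=0$ in the relations gives a matrix $P_f$ over $R$, whose rows present
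$M_*/\delta M_*$. Our main result is the following.

\begin{theo}\label{criterion}
Let $F$ be admissible, and let $f$ be an element of a given $F\op$-module, for
instance of $F$ itself.
\begin{itemize}
\item[{\rm(1)}] The element $f$ has a telescoper if and only if $(1,0,\ldots,0)$
lies in the row space of $P_f$ over the skew field of fractions of $R$.
\item[{\rm(2)}] One can compute generators of the ideal of telescopers of $f$,
together with their certificates. In particular, the condition in {\rm(1)} is
decidable.
\item[{\rm(3)}] Let $r=1$, and scale the rows of $P_f$ so that they are polynomials
in $\pa_1$. If $f$ has a telescoper, it has one whose order is at most the sum of
the orders of the nonzero rows.
\end{itemize}
\end{theo}

\pf By Theorem~\ref{sol}(1), $Lf\in\delta M$ if and only if $Lf\in\delta M_*$. So
$f$ has a telescoper exactly when its class in $M_*/\delta M_*$ is a torsion
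element, which is (1). Part (2) follows from Theorem~\ref{sol}(2).

For (3), let $N$ be the module presented by $P_f$ over the polynomial ring in
$\pa_1$. Order the monomials first by their order in $\pa_1$. By row reduction,
which raises no order, arrange that the leading monomials of the nonzero rows lie
in distinct positions. These rows form a Gr\"obner basis. Let their orders be
$d_1,\ldots,d_\rho$. The remaining positions generate a free submodule of $N$ of
$C$-codimension $\sum d_i$. The torsion submodule meets it trivially, so it has
$C$-dimension at most $\sum d_i$. By (1) it contains the first generator, which is
thus killed by a nonzero operator of order at most $\sum d_i$. \qed

Sometimes the coefficients of a telescoper are required to lie in a smaller field
than $C$, for example in $\QQ(x)$ when $C=\QQ(x,e^x)$.

\begin{coro}
Suppose that $C$ is a tower over $C_0$ and, if there are shifts, that $C_0$ is a
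tower over $\QQ$. Then the ideal of telescopers with coefficients in $C_0$ is
computable.
\end{coro}

\pf If $I\subset R$ is the ideal of all telescopers, we need the relations of
$1\in R/I$ over $C_0\langle\pa_1,\ldots,\pa_r\rangle$. Apply Theorem~\ref{contr}, or
the remark after it, once for each step from $C$ down to $C_0$. \qed

Definition~\ref{adm} asks the generators to be additive or multiplicative for all
the operators. The next corollary assumes this for $\pa_0$ alone, as is done in
\cite{CK}.

\begin{coro}\label{general}
The ideal of telescopers is computable in each of the following cases.
\begin{itemize}
\item[{\rm(a)}] All $\pa_i$ are derivations, and $(F,\pa_0)$ is an elementary or a
transcendental Liouvillian extension of $C(y)$.
\item[{\rm(b)}] All $\pa_i$ are shifts, $(F,\pa_0)$ is a $\Pi\Sigma$-field whose
levels are stable, and $C$ is a tower over $\QQ$.
\end{itemize}
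\end{coro}

\pf We may adjoin indeterminates $z$ with $\delta z=0$, on which the other operators
act so as to preserve $C(z)$. Indeed, after clearing denominators a telescoper over
$C(z)$ has the form $\sum z^\alpha L_\alpha$ with $L_\alpha\in R$. Expanding its
certificate as an iterated Laurent series in $z$ shows that $L_\alpha f\in\delta M$
for every $\alpha$. So the $L_\alpha$ obtained from generators of the ideal over
$C(z)$ generate the ideal over $C$.

We use two classical facts \cite{Risch,Karr} about a transcendental step
$E\subset E(t)$ of the $\pa_0$-tower. First, if $w\in E(t)\setminus E$ and
$\delta w\in E$, then $\delta t\in E$ and $w\in Ct+E$. Second, if $\pa_0t/t$ and
$\pa_0w/w$ lie in $E$, where $w\in E(t)$, then $w\in Et^j$ for some $j$.

(a) The field $C(y)$ is stable, since $\pa_iy\in C$. If $t$ is a logarithm or an
exponential of $w$ with respect to $\delta$, then $\pa_it-\pa_iw/w$ or
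$\pa_it/t-\pa_iw$ is killed by $\delta$. Thus an elementary tower is already
admissible.

In a transcendental Liouvillian tower, let $E$ be a stable level and $t$ the next
generator. Unless $t$ is multiplicative, there is $w\in F\setminus E$ with
$\delta w\in E$, namely $t$ or some $\pa_it/t$. Apply the first fact at the lowest
level containing $w$. It shows that $w$ can replace a generator, and we move it
directly above $E$. Each $\pa_iw$ also satisfies $\delta\pa_iw\in E$. Repeating this,
we reach a stable level $E(w_1,\ldots,w_a)$ with all $\delta w_l\in E$. By the first
fact again, the column $\mathbf w$ of the $w_l$ satisfies
$\pa_i\mathbf w-A_i\mathbf w\in E^a$ for matrices $A_i$ over $C$. Since the $\pa_i$
commute, we can adjoin a matrix $\Phi$ of indeterminates with $\pa_i\Phi=A_i\Phi$.
The entries of $\Phi^{-1}\mathbf w$ are additive. Continuing upward gives an
admissible tower.

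(b) For a product generator $t$, the second fact and the stability of $E$ and $E(t)$
give $\pa_it\in Et^{\pm1}$. Replace $\pa_1,\ldots,\pa_r$ by their squares, and $f$ by
the list of the $\pa^\alpha f$ with $\alpha\in\{0,1\}^r$. Then $t$ is multiplicative,
and $\Sol$ for this list describes the telescopers of $f$. For a sum generator, the
first fact gives $\pa_it\in c_it+E$ with $c_i\in C$. Adjoin $z$ with $\pa_iz=c_iz$.
Then $t/z$ is additive, and $C(z)$ is a tower over $\QQ$. Now Theorem~\ref{sol}
applies. \qed

Two kinds of fields remain outside these results. One consists of the
$\Pi\Sigma$-fields in which a parameter shift mixes several generators. For example,
$\sum_{j\le k}\binom nj^3$ is covered when it occurs polynomially, through the module
$M$, but not when it occurs in a denominator. The other consists of the
non-elementary Liouvillian towers with an algebraic step below a transcendental one,
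for which Theorem~\ref{ode} is not provided by \cite{Singer}. We also note that the
bound in Theorem~\ref{criterion}(3) is computed from the input. We do not give a
closed formula for it.

\section{Algorithms}

The following procedure takes an admissible field $F$, a given $F\op$-module $M$ and
an element $f\in M$. It returns all telescopers of $f$.

\begin{itemize}
\item[1.] If $F=C$, go to Step 6. Otherwise write $F=E(t)$. If $t$ is algebraic,
present $M$ over $E\op$, replace $F$ by $E$, and repeat this step.
\item[2.] Include $f$ among the generators of $M$. Use Theorem~\ref{contr} to present
the module $U$ that they generate over $E[t]\op$.
\item[3.] If $t$ is multiplicative, apply Lemma~\ref{twist} to $U/tU$, and enlarge $U$
so that it contains every certificate.
\item[4.] Find a degree bound $d$. Use Lemma~\ref{twist} if $t$ is multiplicative. If
$t$ is additive, use Lemma~\ref{special} for $\ell=1,2,\ldots$ until $W_\ell=0$.
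\item[5.] Replace $M$ by $U_d$ and $F$ by $E$, and return to Step 1.
\item[6.] Form $P_f$ and return the annihilator of the first generator in the module
that it presents. There is no telescoper exactly when this ideal is zero.
\end{itemize}

In the examples below the reduction is short enough to do by hand. Each contains two
similar functions, of which only one has a telescoper.

\medskip
\noindent{\bf Example 1.} Let $\pa_0=S_k$ and $\pa_1=S_n$ be the shifts in $k$ and $n$.
Let $E=\QQ(n,k)$, and let $t$ be the harmonic number $H_{n+k}$, so that
\[
S_kt=S_nt=t+\frac1{n+k+1}.
\]
Take $M=F=E(t)$ and $f=a/t$ with $a\in E$. The module generated by $1/t$ over
$E[t]\op$ is
\[
U=E[t]\oplus N,\qquad N=\bigoplus_{i\in\mathbb Z}E\cdot\frac1{S_k^it}.
\]
By Lemma~\ref{denom} every certificate lies in $U$. Its polynomial part is killed by
$\delta$ and may be dropped. The map $\sum a_i/S_k^it\mapsto\sum S_k^{-i}a_i$
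identifies $N/\delta N$ with $E$, on which $S_n$ acts as $S_nS_k^{-1}$. Hence a nonzero
operator $\sum c_i(n)S_n^i$ is a telescoper of $f$ if and only if
\[
\sum c_i(n)\,a(n+i,k-i)=0 .
\]
For $f=k/H_{n+k}$, the minimal telescoper and a certificate are
\[
L=(S_n-1)^2,\qquad g=\frac{k-1}{H_{n+k+1}}-\frac{k}{H_{n+k}} .
\]
The function $1/(kH_{n+k})$ has no telescoper, because the fractions $1/(k-i)$ are
linearly independent over $\QQ(n)$.

\medskip
\noindent{\bf Example 2.} Let $\pa_0=D_y$ and $\pa_1=D_x$, and let
\[
F=\QQ(x,y,t,w),\qquad t=e^y,\qquad w=\exp(xe^y).
\]
Take $f=aw$ with $a\in\QQ(x,y)$, and put $\vartheta=D_x-x^{-1}D_y$. Then
\[
D_x(aw)=(\vartheta a)\,w+D_y(aw/x).
\]
Suppose that $aw\in D_yF$. Applying Lemma~\ref{denom} to $w$ and then to $t$, we find a
Laurent polynomial $b$ in $t$ with $D_yb+xtb=a$. Its lowest term $b_jt^j$ cannot have
$j<0$, since $D_yb_j+jb_j=0$ has no nonzero rational solution. Its highest term cannot
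have $j\ge0$, since $a$ is free of $t$. So $b=0$ and $a=0$.

Hence a nonzero operator $\sum c_i(x)D_x^i$ is a telescoper of $aw$ if and only if
$\sum c_i\vartheta^ia=0$. For $f=y\exp(xe^y)$, the minimal telescoper and a certificate
are
\[
L=xD_x^2+D_x,\qquad g=\Big(ye^y-\frac1x\Big)\exp(xe^y).
\]
The function $\exp(xe^y)/y$ has no telescoper, because $\vartheta^i(1/y)$ has a pole of
order $i+1$ at $y=0$.

\end{document}
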